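\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\title{A Short Proof of Universality for\\ Randomized Guessing Subject to Distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alice holds a sequence drawn from a source with memory, and Bob proposes sequences until one of them lies within distortion $D$ of hers. For stationary $\Psi$-mixing sources, Cohen and Merhav found the best exponent of each moment of the number of guesses. They showed that Bob attains it by drawing his guesses independently from a distribution based on the Lempel--Ziv code.

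We give a short, self-contained proof of their theorem. The direct part counts one explicit set of successful guesses. It needs no slack in the distortion level, no law of large numbers, no continuity of the rate--distortion function and no theory of finite-state encoders. The proof also weakens the mixing assumption and shows that the exponent is a limit.
\end{abstract}

\section{Introduction}
Suppose that Alice draws a vector $\bX$ of length $n$ from a finite-alphabet source. Bob names one candidate after another, and Alice stops him at the first whose average distortion from $\bX$ is at most $D$. The number $G$ of candidates he names is the \emph{guesswork}, and he wants the moment $\bE\{G^\rho\}$ to grow as slowly as possible with $n$. The game models a search through a lossy codebook \cite{AM98}, and also an attack on a biometric system that accepts approximate matches \cite{CM}.

Cohen and Merhav \cite{CM} proved that Bob can play optimally while knowing almost nothing. Let him draw each guess $\by$ afresh, with probability proportional to $2^{-LZ(\by)}$, where $LZ$ is the Lempel--Ziv code length. Their main result \cite[Theorem 3]{CM} says that this one rule attains the optimal exponent for every stationary $\Psi$-mixing source, every $\rho$, and every distortion measure and level.\footnote{All numbering from \cite{CM}, and all comparisons with it, refer to the arXiv version.} It also gives a formula for the exponent.

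\subsection{Main Contributions}
We prove the whole theorem, for the same guessing distribution, by a shorter route. As in \cite{CM}, sequences are cut into long blocks separated by short gaps. Three changes account for the simplification.

The main one is that \emph{the distortion level never moves}. The original proof fills the gaps with a fixed letter, which costs distortion, and draws the blocks from a test channel, whose distortion fluctuates. It therefore works at a level $D'<D$, uses a change of measure and two uniform laws of large numbers, and returns to $D$ by continuity. We pay both costs in rate instead. The gaps are guessed at random, and only the best outcome is counted. The test channel is rounded to a joint type in a direction that cannot increase distortion. Every sequence we count then satisfies the constraint by construction. This replaces Lemma 5, Proposition 1 and Claims 1 and 2 of \cite{CM}, along with the continuity step. It also covers $D=0$, where no lower level is available.

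Second, we sum the gaps out of the source distribution. A single inequality then replaces the probability and counting estimates for ``gaps oblivious'' sets \cite[Lemma 7, Corollary 2]{CM}. Only an upper bound on the dependence is used, and its constant need not be close to one.

Third, we obtain the required property of $LZ$ from one application of the arithmetic--geometric mean inequality. The corresponding step in \cite[Claim 3]{CM} builds a finite-state encoder and invokes the Ziv--Lempel converse for such encoders.

Section~\ref{sec:related} describes earlier work, Section~\ref{sec:notation} sets up the problem, and Section~\ref{sec:main} states the theorem. Sections~\ref{sec:lemmas} and~\ref{sec:proof} contain its entire proof. The appendix, which that proof does not use, applies the same tools to the other setups of \cite{CM}.

\section{Related Work}\label{sec:related}
The information-theoretic study of guessing began with Massey \cite{Massey} and Arikan \cite{Arikan}. Arikan and Merhav \cite{AM98} introduced the distortion constraint and found the exponent for memoryless sources. Our converse is their argument, which \cite{CM} also follows, written with the harmonic weights of \cite{Arikan}. We claim no novelty for it.

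\emph{Randomization and Universality.} Merhav and Cohen \cite{MC20} used the Lempel--Ziv distribution to guess the output of a hidden Markov source exactly. Kuzuoka \cite{Kuzuoka} studied randomized guessing with distortion for a known source. After \cite{CM}, Merhav evaluated the probability of a distortion ball under a mixture of memoryless sources by the saddle-point method \cite{M22}, and related its probability under the Lempel--Ziv distribution to sample-wise lossy compression \cite{M23}. Those two papers concern code lengths. For the theorem considered here, we know of no proof besides the original.

\emph{Sources with Memory.} Our one-sided assumption on the source is a form of the upper decoupling condition used in large deviations theory \cite{CJPS}. The division into blocks and gaps is taken from \cite{CM}.

\emph{The Two Lemmas.} Lemma~\ref{lem:lz} is a known form of Ziv's inequality; see Plotnik, Weinberger and Ziv \cite{PWZ} and \cite[Section 13.5]{CT}. Our proof condenses the usual concavity argument by discounting long phrases instead of sorting phrases by length and state. The count of a conditional type class in Lemma~\ref{lem:ball} is classical, and \cite[Lemma 3]{CM} uses it for memoryless sources. Our point is that it suffices for sources with memory as well.

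\section{Notation and Problem Statement}\label{sec:notation}
\subsection{Basic Notation}
The source alphabet $\cX$ and the reconstruction alphabet $\cY$ are finite, and logarithms are to base $2$. We write $P^n$ for the $n$-letter marginal of a stationary source $P$, and $D(\cdot\|\cdot)$ for relative entropy. If a pair $(A,B)$ has law $J$, then $I(J)=H_J(B)-H_J(B|A)$ is its mutual information. The \emph{type} of a sequence is its empirical distribution.

We use two textbook facts about sequences of length $m$ over finite alphabets $\cA$ and $\cB$ \cite[Chapter 2]{CK}.
\begin{itemize}
\item[(T1)] There are at most $(m+1)^{|\cA|}$ types on $\cA$. The probability that $m$ independent draws from a distribution $\pi$ have type $Q$ is at most $2^{-mD(Q\|\pi)}$.
\item[(T2)] Fix a sequence in $\cA^m$ of type $Q$. Let $J$ be a distribution on $\cA\times\cB$ with first marginal $Q$ whose entries are multiples of $1/m$. Then at least $(m+1)^{-|\cA||\cB|}2^{mH_J(B|A)}$ sequences in $\cB^m$ have joint type $J$ with the fixed sequence.
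\end{itemize}

\subsection{Guessing Subject to a Distortion Measure}
Fix $\rho>0$, $D\ge0$ and $d:\cX\times\cY\to[0,\infty)$, and extend $d$ to words by summing over letters. A guess succeeds against $\bx\in\cX^n$ if it lies in
\[
\cS(\bx)=\{\by\in\cY^n:\ d(\bx,\by)\le nD\}.
\]
Every answer before the last is negative, so a general strategy is just a sequence of guesses, possibly random, independent of $\bX$. The index of its first success is $G$.

For a distribution $Q$ on $\cX^n$, the rate--distortion function $R_n(D,Q)$ is the minimum of $I(J)$ over distributions $J$ on $\cX^n\times\cY^n$ with first marginal $Q$ and $\bE_J\{d\}\le nD$. Let $\phi(x)$ be a letter minimizing $d(x,\cdot)$, and apply $\phi$ to words letter by letter. We assume that
\begin{equation}\label{eq:feasible}
d(x,\phi(x))\le D\qquad\text{for all }x\in\cX.
\end{equation}
This is exactly the condition for $R_n(D,Q)$ to be finite for every $Q$. It follows from the assumption $\min_y d(x,y)=0$ made in \cite[Section 7.2]{CM}.

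If the guesses are independent and each succeeds with probability $p>0$, then
$\Pr\{pG>t\}=(1-p)^{\lfloor t/p\rfloor}\le e^{1-t}$ for $t\ge0$. Integrating against $\rho t^{\rho-1}\,dt$ gives
\begin{equation}\label{eq:geometric}
\bE\{G^\rho\}\le \kappa_\rho\,p^{-\rho},
\end{equation}
where $\kappa_\rho$ depends only on $\rho$.

\subsection{The Universal Guessing Distribution}
The LZ78 algorithm \cite{ZL78} reads $\by\in\cY^n$ from left to right and ends a phrase as soon as it differs from all earlier phrases. This gives distinct phrases $w_1,\ldots,w_c$, possibly followed by one incomplete phrase. The $j$-th phrase adds one letter to an earlier phrase or to the empty word, and is encoded in $\lceil\log(j|\cY|)\rceil$ bits. The total length thus satisfies
\begin{equation}\label{eq:length}
LZ(\by)\le(c+1)\log\big(2|\cY|(c+1)\big).
\end{equation}
The code is prefix-free on $\cY^n$. By Kraft's inequality, the guessing distribution $U$ obeys
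\begin{equation}\label{eq:U}
U(\by):=\frac{2^{-LZ(\by)}}{\sum_{\by'\in\cY^n}2^{-LZ(\by')}}\ \ge\ 2^{-LZ(\by)}.
\end{equation}
It does not depend on $P$, $d$, $D$ or $\rho$.

\section{Main Result}\label{sec:main}
Let $\cF_i^j$ be the $\sigma$-field generated by $X_i,\ldots,X_j$. We require of the source that, for some integer $k\ge0$ and some finite $C\ge1$,
\begin{equation}\label{eq:mixing}
P(A\cap B)\le C\,P(A)P(B)\qquad\text{for all }A\in\cF_{-\infty}^0,\ B\in\cF_{k+1}^\infty.
\end{equation}
A source is \emph{$\Psi$-mixing} if $\Psi(j)\to0$, where $\Psi(j)$ is the supremum of $\big|\frac{P(A\cap B)}{P(A)P(B)}-1\big|$ over events $A\in\cF_{-\infty}^0$ and $B\in\cF_j^\infty$ of positive probability. Such a source satisfies \eqref{eq:mixing} with $C=2$ and $k$ large. Define
\[
E_n=\sup_Q\big[\rho R_n(D,Q)-D(Q\|P^n)\big],\qquad
E_P(D,\rho)=\liminf_{n\to\infty}\frac{E_n}{n},
\]
where $Q$ ranges over the distributions on $\cX^n$. Note that $0\le E_n\le\rho n\log|\cY|$.

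\begin{theorem}\label{thm:main}
Let $P$ be a stationary source satisfying \eqref{eq:mixing}, for instance any stationary $\Psi$-mixing source.

\emph{Converse part.} Every sequence of guessing strategies satisfies
\[
\liminf_{n\to\infty}\frac1n\log\bE\{G^\rho\}\ge E_P(D,\rho).
\]

\emph{Direct part.} Independent guesses from $U$ satisfy
\[
\lim_{n\to\infty}\frac1n\log\bE\{G^\rho\}=E_P(D,\rho)=\lim_{n\to\infty}\frac{E_n}{n}.
\]
\end{theorem}

This contains \cite[Theorem 3]{CM}. It also covers every stationary hidden Markov source with finitely many states, including periodic and reducible ones. For these, conditioning on the state gives \eqref{eq:mixing} with $k=0$ and $1/C$ equal to the least positive stationary probability of a state.

\section{Two Lemmas on the Universal Guessing Distribution}\label{sec:lemmas}
The first lemma says that $U$ is essentially as large as any finite-state distribution. In the second we choose such a distribution to suit $\bx$.

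\subsection{The Probability of a Single Guess}
An \emph{$s$-state source} has at most $s$ states and starts in a fixed one. At each step it draws an output letter and a next state from a joint law that depends only on its current state.

\begin{lemma}\label{lem:lz}
For every $s$-state source $F$ and every $\by\in\cY^n$,
\[
2^{-LZ(\by)}\ge2^{-o(n)}F(\by),
\]
where the $o(n)$ term depends only on $s$ and $|\cY|$.
\end{lemma}

\begin{proof}
For every integer $t\ge1$, at most $t|\cY|^t$ of the phrases $w_1,\ldots,w_c$ are shorter than $t$, and at most $n/t$ are not. Hence $c=o(n)$ uniformly in $\by$, and \eqref{eq:length} gives $LZ(\by)\le c\log c+o(n)$.

Let $f(w)$ be the largest probability, over all starting states, that the output begins with the word $w$. Then $F(\by)\le\prod_j f(w_j)$, and $\sum_{|w|=\ell}f(w)\le s$ for each length $\ell$. Fix $\epsilon>0$. The phrases are distinct, so
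\[
\sum_{j=1}^c2^{-\epsilon|w_j|}f(w_j)\le s\sum_{\ell\ge1}2^{-\epsilon\ell}=:\beta<\infty.
\]
By the arithmetic--geometric mean inequality,
\[
2^{-\epsilon n}F(\by)\le\prod_{j=1}^c2^{-\epsilon|w_j|}f(w_j)
\le\Big(\frac{\beta}{c}\Big)^{c}\le2^{-LZ(\by)+o(n)}.
\]
The last $o(n)$ depends only on $\epsilon$, $s$ and $|\cY|$. Since $\epsilon$ is arbitrary, the lemma follows.
\end{proof}

\subsection{The Probability of $\cS(\bx)$}
Fix $K\ge1$ and $k\ge0$, and write $n=r+m(K+k)$ with $0\le r<K+k$. After the first $r$ positions, cut a word of length $n$ into $m$ segments, each made of a \emph{block} of $K$ letters followed by a \emph{gap} of $k$ letters. Let $Q_{\bx}$ be the type of the $m$ blocks of $\bx$. It is a distribution on $\cX^K$.

\begin{lemma}\label{lem:ball}
For fixed $K$ and $k$, uniformly in $\bx\in\cX^n$,
\[
-\log U[\cS(\bx)]\le m\big[R_K(D,Q_{\bx})+k\log|\cY|\big]+o(n).
\]
\end{lemma}

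\begin{proof}
Let $J^*$ attain $R_K(D,Q_{\bx})$. Round each entry $J^*(a,b)$ down to a multiple of $1/m$, and add the mass removed from row $a$ to the entry $(a,\phi(a))$. The result $J$ has first marginal $Q_{\bx}$, and its entries are multiples of $1/m$ because those of $Q_{\bx}$ are. Mass has moved only to an entry of least distortion in its row, and at most $|\cX|^K|\cY|^K/m$ has moved in total. Since $I$ is uniformly continuous on the distributions on $\cX^K\times\cY^K$, we have, uniformly in $\bx$,
\begin{equation}\label{eq:round}
\bE_J\{d\}\le KD,\qquad I(J)\le R_K(D,Q_{\bx})+o(1).
\end{equation}

Let $\cT$ be the set of $\by$ whose blocks have joint type $J$ with the blocks of $\bx$, and which have $y_t=\phi(x_t)$ at all other positions. By \eqref{eq:feasible} and \eqref{eq:round}, each such $\by$ has $d(\bx,\by)\le mKD+(n-mK)D=nD$. Thus $\cT\subseteq\cS(\bx)$.

Let $F$ draw the blocks from the second marginal of $J$ and the other letters uniformly, all independently. This source has at most $2(K+k)|\cY|^K$ states: it need only remember its position in the initial stretch or current segment, and the part of the current block already emitted. Each $\by\in\cT$ has $F(\by)=2^{-mH_J(B)}|\cY|^{-km-r}$. By \eqref{eq:U}, Lemma~\ref{lem:lz} and (T2),
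\[
U[\cS(\bx)]\ge2^{-o(n)}F(\cT)\ge2^{-o(n)}\,2^{mH_J(B|A)-mH_J(B)}\,|\cY|^{-km}
=2^{-mI(J)-o(n)}\,|\cY|^{-km}.
\]
Now apply \eqref{eq:round}.
\end{proof}

\section{Direct and Converse for Sources with Memory}\label{sec:proof}
\subsection{Direct}\label{sec:direct}
Take $k$ and $C$ from \eqref{eq:mixing}, and fix $K$. By stationarity and repeated use of \eqref{eq:mixing}, the blocks of $\bX$ equal $a_1,\ldots,a_m$ with probability at most $C^m\prod_iP^K(a_i)$. So (T1) gives
\[
\Pr\{Q_{\bX}=Q\}\le C^m\,2^{-mD(Q\|P^K)}.
\]
Apply \eqref{eq:geometric} conditionally on $\bX$, and then Lemma~\ref{lem:ball}. For independent guesses from $U$ we get
\[
\bE\{G^\rho\}\le\kappa_\rho\,\bE\big\{U[\cS(\bX)]^{-\rho}\big\}
\le2^{o(n)}\big(C|\cY|^{\rho k}\big)^m\sum_Q2^{m[\rho R_K(D,Q)-D(Q\|P^K)]}.
\]
The sum runs over polynomially many types, and each term is at most $2^{mE_K}$. Therefore
\[
\limsup_{n\to\infty}\frac1n\log\bE\{G^\rho\}\le\frac{E_K+\log C+\rho k\log|\cY|}{K+k}.
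\]
Taking the lower limit as $K\to\infty$, with $k$ and $C$ fixed, yields
\begin{equation}\label{eq:direct}
\limsup_{n\to\infty}\frac1n\log\bE\{G^\rho\}\le E_P(D,\rho).
\end{equation}

\subsection{Converse}
Put $h=\sum_{i\le|\cY|^n}1/i\le1+n\ln|\cY|$. We show that every strategy satisfies
\begin{equation}\label{eq:converse}
\log\bE\{G^\rho\}\ge E_n-\rho\log h.
\end{equation}
By conditioning on the guesses, we may take them to be deterministic. Deleting repeated guesses and appending missing words does not increase $G$, so we may also assume that they list each word of $\cY^n$ once.

Let $\bX$ have any law $Q$ with $D(Q\|P^n)<\infty$. The first successful guess $\bY$ is a function of $G$, and $d(\bX,\bY)\le nD$. Since the weights $1/(hi)$ sum to one,
\[
R_n(D,Q)\le I(\bX;\bY)\le H(G)\le\bE_Q\{\log(hG)\}.
\]
Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\log\bE_P\{G^\rho\}\ge\log\bE_Q\Big\{\frac{P^n(\bX)}{Q(\bX)}\,G^\rho\Big\}
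\ge\rho\,\bE_Q\{\log G\}-D(Q\|P^n).
\end{equation}
Combining the two displays and taking the supremum over $Q$ proves \eqref{eq:converse}. As $\log h=o(n)$, the converse part follows.

Finally, for guesses from $U$, \eqref{eq:converse} and \eqref{eq:direct} give
\[
\limsup_{n\to\infty}\frac{E_n}{n}\le\limsup_{n\to\infty}\frac{\log\bE\{G^\rho\}}{n}
\le\liminf_{n\to\infty}\frac{E_n}{n}\le\liminf_{n\to\infty}\frac{\log\bE\{G^\rho\}}{n}.
\]
Both sequences therefore converge to $E_P(D,\rho)$, and Theorem~\ref{thm:main} is proved.\qed

\appendix
\section{Appendix: The Other Setups}
\subsection{Memoryless Sources and Noisy Guessing}
Let $P$ be memoryless. Bob now guesses words over a finite alphabet $\cV$. Each guess passes independently through a memoryless channel $W$ from $\cV$ to $\cY$, and succeeds if the output, which Bob does not see, lies in $\cS(\bX)$. For $D=0$ this model is due to Merhav \cite{Noisy}.

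Write $VW$ for the output law when the input has law $V$, and put
\[
R_W(Q)=\min_{J,V}D(J\|Q\times VW),
\]
where $J$ ranges over the distributions on $\cX\times\cY$ with first marginal $Q$ and $\bE_J\{d\}\le D$. We show that the optimal exponent is
\begin{equation}\label{eq:noisy}
\sup_Q\big[\rho R_W(Q)-D(Q\|P)\big],
\end{equation}
and that independent guesses from $U$, defined over $\cV$, attain it.

This is \cite[Theorem 2]{CM}. Indeed, if $\nu$ is the second marginal of $J$, then $D(J\|Q\times VW)=I(J)+D(\nu\|VW)$, and $\min_VD(\nu\|VW)$ is the penalty $\Gamma(\nu)$ of \cite{CM}. To see the latter, minimize $D(\Lambda\|V\times W)$ over $V$ and over input--output laws $\Lambda$ with output marginal $\nu$, in the two possible orders.

Discard source letters of probability zero and output letters that $W$ never produces. If \eqref{eq:feasible} then fails at a letter $x$, no guess succeeds against $(x,\ldots,x)$, and both $\bE\{G^\rho\}$ and \eqref{eq:noisy} are infinite. So assume \eqref{eq:feasible}.

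\emph{Direct.} Let $\bx$ have type $Q$, and let $(J^*,V^*)$ attain $R_W(Q)$. Form $J$ and $\cT\subseteq\cS(\bx)$ from $J^*$ as in Lemma~\ref{lem:ball}, with $K=1$ and $k=0$. Let $V=(1-1/n)V^*+1/(n|\cV|)$ and $\mu=VW$. Then $\mu\ge(1-1/n)V^*W$ and $\max_y|\log\mu(y)|=O(\log n)$. Since $J-J^*=O(1/n)$, we have, uniformly in $\bx$,
\[
D(J\|Q\times\mu)=-H_J(Y|X)-\bE_J\{\log\mu(Y)\}\le R_W(Q)+o(1).
\]
By Lemma~\ref{lem:lz} with $s=1$, $U(\bv)\ge2^{-o(n)}\prod_tV(v_t)$. Each output $\by$ thus has probability at least $2^{-o(n)}\prod_t\mu(y_t)$. Summing over $\cT$ with (T2), we find that a guess succeeds with probability at least $2^{-nR_W(Q)-o(n)}$. Now \eqref{eq:geometric} and (T1) bound the exponent by \eqref{eq:noisy}, as in Section~\ref{sec:direct}.

\emph{Converse.} We may assume that the guesses are deterministic and that $\bE\{G^\rho\}<\infty$. Let $M_i$ be the law of the $i$-th output. Fix $\delta>0$, let $p_i=i^{-1-\delta}/\zeta$ with $\zeta=\sum_{i\ge1}i^{-1-\delta}$, and put $M=\sum_ip_iM_i$. Draw $\bX$ from a product law $Q^{\otimes n}$, and let $\bY$ be the first successful output. Then
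\[
\Pr\{\bX=\bx,\,G=i,\,\bY=\by\}\le Q^{\otimes n}(\bx)M_i(\by).
\]
Compare this law with $Q^{\otimes n}(\bx)p_iM_i(\by)$, and sum out $i$. By the data processing inequality,
\[
D\big(\mathrm{law}(\bX,\bY)\,\big\|\,Q^{\otimes n}\times M\big)\le\bE\{\log(1/p_G)\}=(1+\delta)\bE\{\log G\}+\log\zeta.
\]
Under $M$, the law of each letter given the earlier ones has the form $VW$. By the chain rule and joint convexity, the left side is at least $nD(\bar J\|Q\times\bar VW)$ for some $\bar V$, where $\bar J$ is the average over $t$ of the laws of $(X_t,Y_t)$. This is at least $nR_W(Q)$, because $\bar J$ has first marginal $Q$ and distortion at most $D$. Inequality \eqref{eq:jensen} remains valid when the expectations include the channel noise, so
\[
\log\bE_P\{G^\rho\}\ge\frac{\rho}{1+\delta}\big[nR_W(Q)-\log\zeta\big]-nD(Q\|P).
\]
Divide by $n$, let $n\to\infty$ and then $\delta\to0$, and take the supremum over $Q$.

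The direct part used only that $U$ dominates memoryless laws. The same holds for the distribution proportional to $2^{-n\hat H(\bv)}=\max_V\prod_tV(v_t)$, where $\hat H$ is the empirical entropy, since each type contributes at most $1$ to its normalizing sum. Taking $W$ to be the identity therefore gives \cite[Theorem 1]{CM} as well.

\subsection{Individual Sequences}
Fix $\bx$ and put $\sigma=\sum_{\by\in\cS(\bx)}2^{-LZ(\by)}$. A guessing machine with $s$ states, fed with fair bits and restarted for each guess \cite{Individual}, draws independent guesses from an $s$-state source. By Lemma~\ref{lem:lz}, its success probability satisfies $p\le2^{o(n)}\sigma$. If $p=0$ then $G$ is infinite. Otherwise the union bound gives $\Pr\{G\le1/(2p)\}\le1/2$, and hence
\[
\bE\{G^\rho|\bx\}\ge\tfrac12(2p)^{-\rho}\ge2^{-o(n)}\sigma^{-\rho}.
\]
By \eqref{eq:geometric} and \eqref{eq:U}, guesses from $U$ achieve $\bE\{G^\rho|\bx\}\le\kappa_\rho\sigma^{-\rho}$. These are the converse and direct parts (i) of \cite[Theorem 4]{CM}. We do not revisit the block-wise versions in its parts (ii).

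\end{document}
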